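\documentclass{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\EH}{\mathcal{EH}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Galois conjugation and the Isaacs property]{Galois conjugation, Isaacs property and Extended Haagerup fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burciu and Palcoux showed, from character tables obtained by computer, that the four Extended Haagerup fusion categories are not Isaacs. We give a short proof that can be checked by hand. In an Isaacs fusion ring, the Frobenius-Perron dimension of a basis element divides all its Galois conjugates, and each of the four categories has a simple object whose dimension does not. The same criterion applies to the rank four Haagerup category, and yields an explicit pair of Morita equivalent fusion categories of which exactly one is Isaacs.
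\end{abstract}

\maketitle

\section{Introduction}

The Isaacs property is an integrality condition on fusion rings, modelled on the integrality of the central characters of a finite group. It was introduced for commutative fusion rings in \cite{lpr1,lpr2}, given a categorical form in \cite{eno-nec}, and extended to all fusion rings in \cite{bp}; see \cite{b-isaacs} for later divisibility results. Ribbon fusion categories have this property by \cite[Proposition 5.2]{eno-nec}, and \cite[Conjecture 2.5]{lpr1} predicted that the braiding is unnecessary in the pseudo-unitary case. Burciu and Palcoux refuted the conjecture, and so answered the first part of \cite[Question 5.8]{eno-nec}, with the following result.

\begin{theorem}[\cite{bp}]\label{main}
None of the Extended Haagerup fusion categories $\EH_1$, $\EH_2$, $\EH_3$, $\EH_4$ is Isaacs.
\end{theorem}

Their proof, the only one known to us, starts from the thirty fusion matrices given by \cite{gmpps}. It uses SageMath to find the linear characters and their formal codegrees, and then exhibits for each category a quotient in $\bQ(\zeta_{13})$ that is not an algebraic integer.

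We need only the dimension of one simple object in each category. Indeed, by Proposition \ref{galois}, a simple dimension in an Isaacs fusion ring divides its Galois conjugates, and the failure of this condition is visible in the minimal polynomial. For $\EH_1$ and $\EH_2$ the relevant dimension comes from the index of the Extended Haagerup subfactor. For $\EH_3$ and $\EH_4$ we obtain it by hand from one fusion matrix each. No character table, formal codegree or global dimension has to be computed.

Algebraic integers dividing their conjugates are Ostrik's \emph{$d$-numbers}, and the elementary facts about them that we reprove are contained in \cite[Lemma 2.7]{o-fc}. Ostrik showed with the $S$-matrix that simple dimensions in a braided spherical fusion category are $d$-numbers \cite[Theorem 1.8]{o-fc}. Our observation is that, for Frobenius-Perron dimensions, the Isaacs property alone gives this conclusion. It also explains the computations of \cite{bp}, where the offending character is in every case a Galois conjugate of $\FPdim$.

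The paper is arranged as follows. Notation is fixed in \S\ref{prelim}, the criterion is proved in \S\ref{sub:galois}, and Theorem \ref{main} is proved in \S\ref{sub:data}--\ref{sub:proof}. The remaining subsections are not needed for that proof. They recover the related results of \cite{bp} on Frobenius divisibility (\S\ref{sub:frob}), Morita equivalence (\S\ref{sub:morita}) and the $s$-Isaacs property (\S\ref{sub:s}).

\section{Preliminaries on fusion rings}\label{prelim}

We write $\bA$ for the ring of algebraic integers. Divisibility and units always refer to $\bA$.

Let $(R,\cB)$ be a fusion ring \cite[Chapter 3]{egno}, possibly non-commutative, with basis $\cB=\{x_1=1,\dots,x_r\}$ and duality $x\mapsto x^*$. The Frobenius-Perron dimension $d=\FPdim$ is the ring homomorphism $R\to\bA$ that sends $x\in\cB$ to the spectral radius of its fusion matrix. It satisfies $d(x^*)=d(x)>0$ for $x\in\cB$. Put $D=\sum_{x\in\cB}d(x)^2$.

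The algebra $R_\bC=R\otimes_{\mathbb Z}\bC$ is semisimple, and $\Irr(R)$ denotes the set of its irreducible characters. Let $\tau(y)$ be the coefficient of $1$ in $y\in R_\bC$. The \emph{formal codegrees} $c_\rho$ are the non-zero scalars such that
\begin{equation}\label{tau}
\tau=\sum_{\rho\in\Irr(R)}\frac{\rho}{c_\rho};
\end{equation}
see \cite[\S3]{eno-nec}. For $\rho$ of degree one, they are given by \cite[Example 2.4]{o-fc}:
\begin{equation}\label{codeg}
c_\rho=\sum_{x\in\cB}\rho(x)\rho(x^*).
\end{equation}

\section{Isaacs property}

\begin{defn}\label{def}
The fusion ring $(R,\cB)$ is \emph{Isaacs} if
\[
\lambda(\rho,x):=\frac{D\,\rho(x)}{c_\rho\,d(x)}\in\bA\qquad\text{for all }\rho\in\Irr(R)\text{ and }x\in\cB.
\]
\end{defn}

These are the numbers used in \cite{bp}; their description by class sums is recalled in \S\ref{sub:frob}. For a spherical fusion category $\cC$, the condition of \cite[Definition 5.1]{eno-nec} is that $\dim(Z_\rho)\rho(X)/\dim(X)\in\bA$ for all simple $X$. Here $Z_\rho$ is the simple object of the Drinfeld center attached to $\rho$, and $\dim(Z_\rho)=\dim(\cC)/c_\rho$ by \cite[Theorem 2.13]{o-rank3}. The two definitions therefore agree when $\dim=\FPdim$. This covers the Haagerup and Extended Haagerup categories, which are unitary.

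\subsection{A Galois obstruction}\label{sub:galois}

\begin{prop}\label{galois}
If $(R,\cB)$ is Isaacs and $x\in\cB$, then $d(x)$ divides each of its Galois conjugates.
\end{prop}

\begin{proof}
Let $\sigma\in\Gal(\overline\bQ/\bQ)$. Then $\sigma d:=\sigma\circ d$ is a character of degree one, with formal codegree $\sigma(D)$ by \eqref{codeg}. Hence
\begin{equation}\label{term}
\lambda(\sigma d,x)=\frac{D/d(x)}{\sigma\bigl(D/d(x)\bigr)}.
\end{equation}
This algebraic integer is a quotient of two conjugate numbers, so it has norm $1$ and is a unit. The same holds with $1$ in place of $x$. Therefore
\[
\frac{\sigma(d(x))}{d(x)}=\frac{\lambda(\sigma d,x)}{\lambda(\sigma d,1)}\in\bA.\qedhere
\]
\end{proof}

\begin{cor}\label{test}
Let $x\in\cB$, and let $t^n+b_1t^{n-1}+\dots+b_n$ be the minimal polynomial of $d(x)$ over $\bQ$. If $\gcd(b_1,\dots,b_n)=1$ and $b_n\neq\pm1$, then $R$ is not Isaacs.
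\end{cor}

\begin{proof}
Up to sign, each $b_k$ is a sum of products of conjugates of $d(x)$. If $R$ were Isaacs, $d(x)$ would divide every $b_k$, hence also $1$. It would then be a unit, which forces $b_n=\pm1$.
\end{proof}

\subsection{Class sums and Frobenius divisibility}\label{sub:frob}

In \cite{bp} the linear dual of $R_\bC$ carries the product $\star$ for which all the maps $\omega_x:\mu\mapsto\mu(x)/d(x)$, $x\in\cB$, are multiplicative. The class sum $S^\rho$ is the image of the central primitive idempotent of $\rho$ under the Fourier transform $y\mapsto D\,\tau(y\,\cdot\,)$. By \eqref{tau} we have $S^\rho=(D/c_\rho)\rho$. Thus $\omega_x(S^\rho)$, the number required to be integral in \cite{bp}, is $\lambda(\rho,x)$.

When $R$ is commutative, the class sums form a basis of the dual, and the \emph{structure constants} are defined by $S^\rho\star S^\psi=\sum_\nu c_{\rho\psi}^\nu S^\nu$. The following result is from \cite[\S4]{bp}. Its proof is the classical one for finite groups, and we claim no novelty for it.

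\begin{prop}\label{chain}
For $R$ commutative and $z\in\bC$, each of the following conditions implies the next:
\begin{enumerate}
\item[(a)] $z\,c_{\rho\psi}^\nu\in\bA$ for all $\rho,\psi,\nu$;
\item[(b)] $z\,\lambda(\rho,x)\in\bA$ for all $\rho$ and all $x\in\cB$;
\item[(c)] $zD/d(x)\in\bA$ for all $x\in\cB$.
\end{enumerate}
For arbitrary $R$, condition \textup{(b)} implies that $zD/d(x)\in\bA$ for every central $x\in\cB$.
\end{prop}

\begin{proof}
Apply $\omega_x$ to the definition of the structure constants. It shows that the vector $(\lambda(\psi,x))_\psi$, whose entry at $\psi=d$ is $1$, is an eigenvector of the matrix $(z\,c_{\rho\psi}^\nu)_{\psi,\nu}$ with eigenvalue $z\,\lambda(\rho,x)$. So (a) implies (b).

If $x$ is central, then $x^*$ acts in the representation with character $\rho$ by a scalar $\theta_\rho$. This scalar is an eigenvalue of a fusion matrix, so it lies in $\bA$. Evaluating \eqref{tau} at $xx^*$ gives $D/d(x)=\sum_\rho\theta_\rho\lambda(\rho,x)$, which proves the remaining assertions.
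\end{proof}

For $z=1$, condition (c) is called the \emph{$1$-Frobenius property}.

\subsection{About Morita equivalence}\label{sub:morita}

It is shown indirectly in \cite{bp} that the Isaacs property is not a Morita invariant. Corollary \ref{test} gives a small explicit example. Let $\cH_1$ and $\cH_2$ be the even parts of the Haagerup subfactor. They are Morita equivalent and have ranks $4$ and $6$; we take their dimensions and fusion rules from \cite[\S2]{gs}.

\begin{prop}
The category $\cH_2$ is Isaacs, and $\cH_1$ is not.
\end{prop}

\begin{proof}
The category $\cH_1$ has a simple object of dimension $(1+\sqrt{13})/2$, with minimal polynomial $t^2-t-3$, so Corollary \ref{test} applies. (That this dimension is not a $d$-number was noted in \cite[Remark 1.9]{o-fc}.)

The fusion ring of $\cH_2$ is non-commutative of rank $6$, so its complexification is $\bC^2\oplus M_2(\bC)$. Three basis elements have dimension $1$ and three have dimension $u=(3+\sqrt{13})/2$, a unit with conjugate $\sigma(u)=-1/u$. The irreducible characters are therefore $d$, $\sigma d$ and a character $\rho$ of degree two. The first two have formal codegrees $D=3(1+u^2)$ and $\sigma(D)=D/u^2$. Evaluating \eqref{tau} at $1$ then gives $c_\rho=3$. Thus every formal codegree divides $D$ and every $d(x)$, $x\in\cB$, is a unit. Since character values on $\cB$ lie in $\bA$, the category $\cH_2$ is Isaacs.
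\end{proof}

\section{Extended Haagerup fusion categories}

\subsection{One dimension in each category}\label{sub:data}

\begin{lem}\label{dims}
Each $\EH_i$ has a simple object whose dimension is a root of $g_i$, where
\[
g_1=g_2=t^3-5t^2+4t+5,\qquad g_3=t^3-6t^2-t+5,\qquad g_4=t^3-5t^2-9t+5.
\]
\end{lem}

\begin{proof}
The categories $\EH_1$ and $\EH_2$ are the even parts of the Extended Haagerup subfactor, whose index is a root of $t^3-8t^2+17t-5$ \cite[\S1]{bmps}. Both contain the simple Jones-Wenzl object $f^{(2)}$, whose dimension is the index minus $1$. Replacing $t$ by $t+1$ gives $g_1$.

The categories $\EH_3$ and $\EH_4$ have rank $8$, and their fusion rules were determined in \cite{gmpps}. We need only the products with one basis element $x_2$, which are listed in the second column of the tables below. (They are the rows of the second fusion matrix of each category, as reproduced in \cite[\S5.3]{bp}.) Let $a\in(2,3)$ satisfy
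\begin{equation}\label{a}
a^3=a^2+4a+1,
\end{equation}
and define positive numbers $v_j$ by the third column.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|l|l|l}
 & j & x_2x_j & v_j & v_2v_j\\ \hline
\EH_3
 & 1 & x_2 & 1 & a\\
 & 2 & x_6 & a & a^2\\
 & 3 & x_1+x_5 & a & a^2\\
 & 4 & x_2+x_7 & a^2-1 & a^2+3a+1\\
 & 5 & x_8 & a^2-1 & a^2+3a+1\\
 & 6 & x_3+x_8 & a^2 & a^2+4a+1\\
 & 7 & x_5+x_7+x_8 & a^2+2a+1 & 3a^2+5a+1\\
 & 8 & x_4+x_6+x_7+x_8 & a^2+3a+1 & 4a^2+5a+1\\ \hline
\EH_4
 & 1 & x_2 & 1 & 2a+1\\
 & 2 & x_4+x_6+x_7+x_8 & 2a+1 & 4a^2+4a+1\\
 & 3 & x_1+x_4+x_5+x_7+x_8 & 2a+1 & 4a^2+4a+1\\
 & 4 & x_2+x_3+x_5+x_7+x_8 & a^2 & 3a^2+8a+2\\
 & 5 & x_2+x_4+x_5+x_6+x_7+x_8 & a^2+a-1 & 5a^2+7a+1\\
 & 6 & x_2+x_3+x_4+x_5+x_6+x_7+x_8 & a^2+a & 5a^2+9a+2\\
 & 7 & x_3+x_5+x_6+x_7+2x_8 & a^2+a & 5a^2+9a+2\\
 & 8 & x_2+x_3+x_4+x_5+2x_6+x_7+2x_8 & a^2+2a+1 & 7a^2+12a+3
\end{array}
\]
Each entry of the last column takes at most one use of \eqref{a}, and it equals the entry of the second column with every $x_k$ replaced by $v_k$. So $(v_j)$ is a positive eigenvector of the fusion matrix of $x_2$, with eigenvalue $v_2$. By the Frobenius-Perron theorem, $d(x_2)=v_2$.

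In $\EH_4$ this says that $d(x_2)=2a+1$. Substituting $a=(t-1)/2$ in \eqref{a} gives $g_4(t)=0$.

In $\EH_3$ the rule $x_2x_3=1+x_5$ shows that $x_3=x_2^*$, so $d(x_5)=a^2-1$. Write \eqref{a} as $a(a^2-4)=a^2+1$ and square it. With $t=a^2-1$ we get $(t+1)(t-3)^2=(t+2)^2$, that is, $g_3(t)=0$.
\end{proof}

\subsection{The categories $\EH_i$ are not Isaacs}\label{sub:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each cubic $g_i$ is irreducible over $\bQ$, because none of $\pm1,\pm5$ is a root. Its constant term is $5$ and its coefficient of $t$ is prime to $5$. The theorem follows from Lemma \ref{dims} and Corollary \ref{test}.
\end{proof}

\subsection{The $s$-Isaacs and $1$-Frobenius properties}\label{sub:s}

For rational $s\ge0$, the \emph{$s$-Isaacs property} of \cite{eno-nec} asks that all the numbers $c_\rho^{\,s}\lambda(\rho,x)$ lie in $\bA$. We close by proving two further assertions of \cite{bp} by hand. The first shows, with Theorem \ref{main}, that (c) does not imply (b) in Proposition \ref{chain}.

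\begin{prop}
The category $\EH_1$ is $1$-Frobenius. It is $s$-Isaacs exactly when $s\ge1$.
\end{prop}

\begin{proof}
By \cite[Appendix A]{bmps}, $D$ is a root of $t^3-585t^2+8450t-21125$. So every conjugate of $D/5$ is a root of $t^3-117t^2+338t-169$, and hence is an algebraic integer dividing $169$.

By \cite[\S2.1]{gmpps}, the products with $x_2=f^{(2)}$ are as in the following table, which is read as before.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|l|l|l}
 j & x_2x_j & v_j & v_2v_j\\ \hline
 1 & x_2 & 1 & a^2-a-1\\
 2 & x_1+x_2+x_3 & a^2-a-1=a(a+2)/(a+1) & 2a^2-a\\
 3 & x_2+x_3+x_5 & a^2 & 3a^2+a\\
 4 & x_5+x_6 & a^2+a-1=(a+1)(2a+1)/a & 2a^2+5a+2\\
 5 & x_3+x_4+x_5+x_6 & (a+1)^2 & 4a^2+6a+1\\
 6 & x_4+x_5+2x_6 & a^2+3a+1=a(a+1)(a-1) & 4a^2+9a+2
\end{array}
\]
This fusion matrix is irreducible, so its positive eigenvector is unique up to a scalar, and $d(x_j)=v_j$ for all $j$. Equation \eqref{a} gives
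\[
a(a^2-a-4)=1,\qquad (a+1)(a^2-2a-2)=-1,\qquad (a-1)(a+2)(2a+1)=5a(a+1).
\]
Thus $a$ and $a+1$ are units, and every $v_j$ divides $5$, hence also $D$. This is the $1$-Frobenius property. For $s\ge1$ it gives $c_\rho^{\,s}\lambda(\rho,x)=c_\rho^{\,s-1}\rho(x)D/d(x)\in\bA$, since the fusion ring is commutative and so $c_\rho\in\bA$ by \eqref{codeg}.

Now let $s<1$, and let $w$ be a valuation of $\overline\bQ$ with $w(5)=1$. The roots of $g_1$ have non-negative valuations with sum $1$. At most one of these valuations is positive, since the coefficient of $t$ in $g_1$ is prime to $5$. After replacing $w$ by a conjugate valuation, we may assume that $w(d(x_2))=1$ and $w(\sigma d(x_2))=0$ for some $\sigma$. The first paragraph gives $w(D)=w(\sigma(D))=1$. By \eqref{term}, the number $\sigma(D)^s\lambda(\sigma d,x_2)$ has valuation $s-1<0$, so it is not in $\bA$.
\end{proof}

\end{document}
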